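\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\wei}{\mathfrak{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sttt}{S_{t,t,t}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Max Weight Independent Set in graphs with no long claws:\\
An asymptotically tight Gy\'arf\'as' path argument\\ and a faster algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve \textsc{Maximum Weight Independent Set} in time $n^{\Oh(\log^2 n)}$ in $F$-free graphs, for every fixed forest $F$ whose components are paths or subdivided claws. The algorithm of Gartland et al.\ [STOC 2024] takes time $n^{\Oh(\log^{19} n)}$, and our bound matches the best one known for $P_t$-free graphs.

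The algorithm rests on the analog of the Gy\'arf\'as' path argument of Majewski et al.\ [ICALP 2022]: after deleting the neighborhoods of $\Oh(t\log n)$ vertices, an $\Sttt$-free graph has an extended strip decomposition with particles of size at most $n/2$. Bourneuf et al.\ [MFCS 2025] lowered this number to $3t+11$. We determine it asymptotically: $3t+4$ neighborhoods suffice, and $(3-o(1))t$ can be necessary. We then dispose of the neighborhoods altogether: all independent sets can be covered by $n^{\Oh(\log n)}$ induced subgraphs, each of which has such a decomposition as a whole.
\end{abstract}

\section{Introduction}

In \textsc{Maximum Weight Independent Set} (MWIS) we are given a graph with nonnegative vertex weights and look for a heaviest set of pairwise nonadjacent vertices. A graph is \emph{$F$-free} if it has no induced subgraph isomorphic to $F$. Alekseev~\cite{Alekseev} showed that MWIS is NP-hard in $F$-free graphs unless each component of $F$ is a path or a subdivided claw. All remaining cases are conjectured to be solvable in polynomial time, but this is open already for $P_7$, the path on seven vertices.

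Let $\Sttt$ be the tree formed by three paths with $t$ edges each that share one endpoint, and let $s\Sttt$ be the disjoint union of $s$ such trees. Each of the remaining graphs $F$ is an induced subgraph of some $s\Sttt$, so it is enough to study $s\Sttt$-free graphs.

For $P_t$-free graphs, the basic tool is the following consequence of an argument of Gy\'arf\'as.

\begin{theorem}[\cite{Gyarfas,Bacso}, see also {\cite[Theorem 1]{BMNP}}]\label{thm:gyarfas}
In a graph $G$ with nonnegative vertex weights, one can find in polynomial time an induced path $Q$ such that no component of $G-N[Q]$ carries more than half of the total weight.
\end{theorem}

Gartland and Lokshtanov~\cite{GL} used it to solve MWIS in $P_t$-free graphs in quasipolynomial time. Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{PPR} improved the running time to $n^{\Oh(\log^2 n)}$, which remains the best bound we know of.

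An $\Sttt$-free graph need not have a balanced separator made of few neighborhoods, as line graphs of cliques show. The right substitute for a partition into components is an \emph{extended strip decomposition}. It describes the graph as a generalized line graph, and it reduces MWIS to MWIS in certain induced subgraphs called \emph{particles}~\cite{CPPT}. Majewski, Masa\v{r}\'ik, Novotn\'a, Okrasa, Pilipczuk, Rz\k{a}\.zewski, and Soko{\l}owski~\cite{MMNOPRS} proved that every $n$-vertex $\Sttt$-free graph $G$ has a set $S$ of $\Oh(t\log n)$ vertices such that $G-N[S]$ has an extended strip decomposition with particles of size at most $n/2$. They conjectured that $|S|$ can be bounded in terms of $t$ alone. Bourneuf, Masa\v{r}\'ikov\'a, Nadara, and Pilipczuk~\cite{BMNP} confirmed this with $|S|\leq 3t+11$, and a similar result was obtained independently in~\cite{CCLMS}.

Building on~\cite{MMNOPRS}, Gartland, Lokshtanov, Masa\v{r}\'ik, Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{GLMPPR} solved MWIS in time $n^{\Oh(\log^{16}n)}$ in $\Sttt$-free graphs and in time $n^{\Oh(\log^{19}n)}$ in $s\Sttt$-free graphs. As noted in~\cite{BMNP}, the constant bound on $|S|$ saves one logarithmic factor in the exponent. Polynomial time was recently achieved for graphs that also exclude an induced biclique~\cite{CR}.

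\medskip

Our first two results determine the required size of $S$ up to lower-order terms.

\begin{theorem}\label{thm:upper}
There is a polynomial-time algorithm that takes an integer $t\geq1$ and a graph $G$ with nonnegative vertex weights, and returns either
\begin{itemize}
\item an induced $\Sttt$ in $G$, or
\item a set $S$ of at most $3t+4$ vertices and a rigid extended strip decomposition of $G-N[S]$ in which no particle carries more than half of the weight of $G$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:lower}
For every sufficiently large $t$ there is an $\Sttt$-free graph $G$ with the following property. If $G-N[S]$ has an extended strip decomposition whose particles have at most $|V(G)|/2$ vertices, then
\[
|S|\geq 3t-\Oh\!\left(\frac{t\log\log t}{\log t}\right).
\]
\end{theorem}

The graph in Theorem~\ref{thm:lower} is even $P_{3t}$-free. So the original bound of $t-1$ neighborhoods for $P_t$-free graphs, given by Theorem~\ref{thm:gyarfas}, is asymptotically tight as well.

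For an exact algorithm the main difficulty is the set $N[S]$ itself, which may be large and about which the decomposition says nothing. Our next result removes it, at the price of passing to quasipolynomially many induced subgraphs.

\begin{theorem}\label{thm:containers}
Fix $s,t\geq1$. Given an $s\Sttt$-free graph $G$ on $n\geq2$ vertices, in time $n^{\Oh(\log n)}$ one can compute a family $\mathcal Y$ of subsets of $V(G)$ such that
\begin{itemize}
\item every independent set of $G$ is contained in some $Y\in\mathcal Y$, and
\item every $Y\in\mathcal Y$ comes with an extended strip decomposition of the whole graph $G[Y]$, whose host has at most $3n$ vertices and whose particles have at most $n/2$ vertices.
\end{itemize}
\end{theorem}

Recursing on the particles gives the algorithm.

\begin{theorem}\label{thm:mwis}
Fix $s,t\geq1$. MWIS can be solved in time $n^{\Oh(\log^2 n)}$ in $n$-vertex $s\Sttt$-free graphs.
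\end{theorem}

The constants hidden in the exponents are polynomial in $s$ and $t$. Since $P_t$-free graphs are $\Sttt$-free, an asymptotically smaller exponent in Theorem~\ref{thm:mwis} would also improve on~\cite{PPR}. We do not reach polynomial time.

Section~\ref{sec:prelim} collects the tools that we cite. Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in Section~\ref{sec:main}, and Theorems~\ref{thm:containers} and~\ref{thm:mwis} in Section~\ref{sec:algo}. Open problems follow in Section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $\log$ for the binary logarithm. For $X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all neighbors of its vertices, and $N(X)=N[X]-X$. A subscript indicates the graph when needed. Sets $X$ and $Y$ \emph{touch} if $N[X]\cap Y\neq\emptyset$. We identify induced subgraphs with their vertex sets, and a vertex $v$ with $\{v\}$.

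\paragraph{Extended strip decompositions.}
An \emph{extended strip decomposition} $(H,\eta)$ of $G$ has a simple graph $H$ as its \emph{host}. It assigns a set $\eta(o)\subseteq V(G)$ to each vertex, edge, and triangle $o$ of $H$. To each edge $xy$ it also assigns two \emph{interfaces} $\eta(xy,x),\eta(xy,y)\subseteq\eta(xy)$. We require the following.
\begin{enumerate}
\item Each vertex of $G$ lies in exactly one set $\eta(o)$.
\item For distinct edges $xy,xz$ of $H$, all edges between $\eta(xy,x)$ and $\eta(xz,x)$ are present in $G$.
\item Every other edge of $G$ lies inside one set $\eta(o)$, or joins some $\eta(x)$ to $\eta(xy,x)$, or joins some $\eta(xyz)$ to $\eta(xy,x)\cap\eta(xy,y)$.
\end{enumerate}
The decomposition is \emph{rigid} if all interfaces are nonempty and $\eta(x)\neq\emptyset$ for every isolated vertex $x$ of $H$. In that case $|V(H)|\leq2|V(G)|$. A vertex $v$ is \emph{peripheral} if $\eta(xy,x)=\{v\}$ for some edge $xy$ such that $x$ has degree one in $H$.

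\begin{theorem}[Chudnovsky, Seymour~{\cite[Section 6]{CS}}]\label{thm:tree}
Given a graph $G$ and a set $Z$ of three vertices, one can find in polynomial time either an induced tree containing $Z$, or a rigid extended strip decomposition of $G$ in which all vertices of $Z$ are peripheral.
\end{theorem}

\paragraph{Particles.}
The \emph{particles} of $(H,\eta)$ are the sets $\eta(x)$ for vertices $x$, the sets $\eta(xyz)$ for triangles $xyz$, and, for each edge $xy$ taken in either orientation, the sets
\begin{gather*}
\eta(xy)-\bigl(\eta(xy,x)\cup\eta(xy,y)\bigr),\qquad
\eta(x)\cup\bigl(\eta(xy)-\eta(xy,y)\bigr),\\
A_{xy}:=\eta(x)\cup\eta(y)\cup\eta(xy)\cup\bigcup_{xyz\text{ a triangle}}\eta(xyz).
\end{gather*}
Restricting $\eta$ to an induced subgraph gives an extended strip decomposition of that subgraph. Particles can only shrink, but rigidity may be lost. A further connected component can be added as $\eta(x)$ for a new isolated vertex $x$. In particular, the components of any graph are the particles of a rigid decomposition with an edgeless host, which we call \emph{trivial}.

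\begin{observation}[cf.~\cite{MMNOPRS}]\label{obs:boundary}
In a rigid extended strip decomposition, every particle is contained in a particle $A$ for which there is a set $X_A$ with $|X_A|\leq2$ and $N(A)\subseteq N[X_A]$.
\end{observation}

\begin{proof}
A particle is either $\eta(x)$ for an isolated $x$, and then has no neighbors, or is contained in some $A_{xy}$. Each vertex of $N(A_{xy})$ lies in an interface at $x$ or $y$ of an edge other than $xy$. So we may take one vertex from each interface of $xy$.
\end{proof}

\begin{lemma}[Chudnovsky et al.~{\cite[Lemma 6.8 in the arXiv version]{CPPT}}]\label{lem:meet}
Consider an extended strip decomposition and three pairwise non-touching induced paths, each with a peripheral endpoint. Then no particle touches all three paths.
\end{lemma}

\begin{lemma}[Bourneuf et al.~{\cite[Lemma 8 in the arXiv version]{BMNP}}]\label{lem:rigid}
Let $G$ have nonnegative vertex weights, and let $\tau$ be at least half of their sum. Given an extended strip decomposition of $G$ with particles of weight at most $\tau$, one can find in polynomial time either a rigid one with the same property, or a set $X$ of at most two vertices such that all components of $G-N[X]$ have weight at most $\tau$.
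\end{lemma}

\section{Main result}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:upper}}

As in~\cite{MMNOPRS}, we apply Theorem~\ref{thm:tree} to three vertices of a Gy\'arf\'as path. Their placement and the use of the last vertex of the path follow~\cite{BMNP}; see also~\cite{CCLMS}. We save vertices by taking two legs of the claw from a single induced cycle, and by showing that at most two vertices of the initial part of the path can touch a large particle.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Call a set \emph{big} if it carries more than half of the weight of $G$. Any two big sets intersect. Take the path from Theorem~\ref{thm:gyarfas}, and let $Q=q_1\dots q_\ell$ be its shortest prefix such that $G-N[Q]$ has no big component. If $\ell\leq3t+4$, return $S=Q$ with the trivial decomposition. Otherwise, let $C$ be the big component of $G-N[Q-q_\ell]$. Since $C$ does not survive in $G-N[Q]$, the vertex $q_\ell$ has a neighbor in $C$.

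Define
\[
S_0=\{q_1,\dots,q_t\}\cup\{q_{\ell-2t+1},\dots,q_{\ell-1}\},\qquad g=q_{\ell-t},
\]
so that $|S_0|=3t-1$ and $g\in S_0$. Let $G^+$ be obtained from $G$ by deleting $N[S_0]-Q$, and let $G'=G^+-g$. In $G^+$, the vertices of $S_0$ have no neighbors outside $Q$. Deleting $g$ splits $Q$ into $Q_1=q_1\dots q_{\ell-t-1}$ and $Q_2=q_{\ell-t+1}\dots q_\ell$. Apply Theorem~\ref{thm:tree} to $G'$ and $Z=\{q_1,q_{\ell-t-1},q_{\ell-t+1}\}$.

Suppose we get an induced tree $T$. Let $R$ be the path of $T$ between the two neighbors of $g$. Then $K=R\cup\{g\}$ is an induced cycle of $G^+$. The vertices $q_{\ell-2t+1},\dots,q_{\ell-1}$ have degree two in $G^+$, so $K$ contains the induced path $q_{\ell-2t}\dots q_\ell$. Hence $|K|\geq2t+2$. None of $q_1,\dots,q_t$ lies on a cycle of $G^+$. Thus the path of $T$ from $q_1$ to $R$ passes through at least $t$ vertices before it reaches $R$, say at $z$. The last $t$ of these, the vertex $z$, and the $t$ nearest vertices of $K$ on each side of $z$ induce $\Sttt$. We return it.

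Now suppose we get a rigid extended strip decomposition of $G'$. If it has no big particle, restrict it to $G-N[S_0]$ and apply Lemma~\ref{lem:rigid}, with $\tau$ equal to half of the weight of $G$. This gives the second outcome with $|S|\leq 3t+1$.

Otherwise, Observation~\ref{obs:boundary} gives a big particle $A$ and a set $X_A$ with $|X_A|\leq2$ and $N_{G'}(A)\subseteq N[X_A]$. Let $B$ be the set of vertices of $Q_1$ that touch $A$.

\begin{claim}
$|B|\leq2$.
\end{claim}
\begin{proof}
The set $Q_2\cup C$ is connected in $G'$ and does not touch $Q_1$. It meets $A$, because $A$ and $C$ are big. So it contains an induced path $P$ from $q_{\ell-t+1}$ to $A$. If $|B|\geq3$, then the first vertex $q_i$ and the last vertex $q_j$ of $B$ satisfy $j\geq i+2$. The paths $q_1\dots q_i$, $q_j\dots q_{\ell-t-1}$, and $P$ then contradict Lemma~\ref{lem:meet}.
\end{proof}

Let $S=S_0\cup\{q_\ell\}\cup X_A\cup B$, so $|S|\leq3t+4$. Suppose $G-N[S]$ has a big component $D$. Then $D$ is a connected subset of $G'$ that meets $A$ and avoids $N_{G'}(A)$, so $D\subseteq A$. Every vertex of $Q$ either belongs to $S$ or is a vertex of $Q_1$ that does not touch $A$. Hence $D$ is disjoint from $N[Q]$, contrary to the choice of $Q$. So we may return $S$ with the trivial decomposition.
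\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We use an intersection graph of sets. Each inner vertex of an induced tree will use almost $r$ new elements of a ground set $U$, while deleting a neighborhood will destroy at most $r$ of them. The graph stays highly connected until $U$ is nearly exhausted.

Throughout this subsection $t$ is sufficiently large. Put
\[
r=\left\lfloor\frac{\log t}{\log\log t}\right\rfloor,\qquad
M=(3t-2)(r-18),\qquad
k=\left\lfloor 3t-\frac{58t}{r}\right\rfloor-4 .
\]
Then $r^r\leq t\leq M\leq3tr$ and $M-(k+2)r\geq4t$. Also, $M/t\to\infty$. Let $U$ and $W$ be disjoint sets of size $M$.

\begin{lemma}\label{lem:sets}
There is a family of at most $M^9$ pairs $(T,R)$, where $T\subseteq W$, $|T|=6$, $R\subseteq U$, and $|R|=r$, such that:
\begin{enumerate}
\item[(a)] the sets $R$ of any two distinct pairs share at most $18$ elements;
\item[(b)] for every $6$-element $T\subseteq W$ and every $U'\subseteq U$ with $|U'|\geq4t$, there is a pair $(T,R)$ with $R\subseteq U'$.
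\end{enumerate}
\end{lemma}

\begin{proof}
For each $T$, draw $M^3$ sets $R$ uniformly and independently. Two of the drawn sets share at least $19$ elements with probability at most $\binom r{19}(r/M)^{19}$. So (a) fails with probability at most $M^{18}\cdot r^{38}/M^{19}=o(1)$. A random $R$ lies in a given $U'$ with probability at least $((4t-r)/M)^r\geq r^{-r}\geq1/M$. So (b) fails with probability at most $M^62^Me^{-M^2}=o(1)$.
\end{proof}

Every vertex of $G$ has a \emph{support}, and two vertices are adjacent if their supports intersect. For each pair $(T,R)$ from Lemma~\ref{lem:sets} there is one \emph{connector}, with support $T\cup R$. For each $w\in W$ there are $M^9$ \emph{copies} of $w$, with support $\{w\}$. Thus $n:=|V(G)|\leq(M+1)M^9$.

\begin{claim}
$G$ is $\Sttt$-free and $P_{3t}$-free.
\end{claim}
\begin{proof}
In either tree, the non-leaves form a subtree on $3t-2$ vertices. The neighborhood of a copy is a clique, so in an induced occurrence all non-leaves are connectors. Their sets $R$ are disjoint for nonadjacent connectors, and share at most $18$ elements for adjacent ones. Together they cover at least $(3t-2)r-18(3t-3)>M$ elements of $U$, which is impossible.
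\end{proof}

For $S\subseteq V(G)$, let $W_S$ be the set of elements of $W$ that lie in no support of a vertex of $S$.

\begin{claim}\label{clm:robust}
Let $|S|\leq k+2$. Then $|W_S|\geq M-18t$, and for each $6$-element $T\subseteq W_S$ the graph $G-N[S]$ contains a connector $(T,R)$. All copies of elements of $W_S$ lie in one component $D_S$ of $G-N[S]$, and $|D_S|>n/2$.
\end{claim}
\begin{proof}
The graph $G-N[S]$ consists of the vertices whose supports avoid all supports of vertices of $S$. The latter cover at most $6|S|\leq18t$ elements of $W$, and leave at least $M-(k+2)r\geq4t$ elements of $U$ uncovered. So the connectors exist by (b), and they join all the copies in question. Finally, $(M-18t)M^9>(M+1)M^9/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:rigid}, adding at most two vertices to $S$ makes the decomposition rigid. So it suffices to derive a contradiction from a set $S$ with $|S|\leq k$ and a rigid decomposition $(H,\eta)$ of $G'=G-N[S]$ whose particles have size at most $n/2$. Pick one copy of each element of $W_S$. These copies form an independent set $W'$ of $G'$.

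First, every particle contains at most $12$ vertices of $W'$. It is enough to check this for a particle $A$ with a set $X_A$ as in Observation~\ref{obs:boundary}. The component $D_{S\cup X_A}$ from Claim~\ref{clm:robust} is a connected subset of $G'$ that avoids $N_{G'}(A)$. It is too large to lie in $A$, so it is disjoint from $A$. But it contains all except at most $6|X_A|\leq12$ vertices of $W'$.

For an edge $e$ of $H$, let $B_e$ be the union of $\eta(e)$ and the sets $\eta(xyz)$ over all triangles $xyz$ containing $e$. Call the sets $B_e$ and $\eta(x)$, for $e\in E(H)$ and $x\in V(H)$, \emph{groups}. Each group lies in a particle, and each vertex is in at most three groups. So each vertex of $W'$ shares a group with at most $33$ others. We can therefore greedily choose six vertices of $W'$, no two in a common group. By Claim~\ref{clm:robust}, some vertex $v$ of $G'$ is adjacent to all six.

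For $x\in V(H)$, let $K_x$ be the union of all interfaces $\eta(xy,x)$. An independent subset of $K_x$ lies in a single interface, so $K_x$ contains at most one chosen vertex. Now consider the position of $v$.
\begin{itemize}
\item If $v\in\eta(x)$, its neighbors lie in $\eta(x)\cup K_x$.
\item If $v\in\eta(xyz)$, its neighbors lie in $B_{xy}\cup B_{yz}\cup B_{xz}$.
\item If $v\in\eta(xy)$, its neighbors lie in $B_{xy}\cup\eta(x)\cup\eta(y)\cup K_x\cup K_y$.
\end{itemize}
In each case $v$ has at most five chosen neighbors, a contradiction.
\end{proof}

\section{Algorithmic applications}\label{sec:algo}

We first outline the proof of Theorem~\ref{thm:containers}. Let $S$ be given by Theorem~\ref{thm:upper}. We branch until no component that contains almost all vertices touches $S$. Such a component then inherits the decomposition of $G-N[S]$.

To detach a vertex $x\in S$, we destroy induced paths that start at $x$. Long paths are easy to destroy, since among any three of them two must touch outside $x$. The obstacle is that $x$ may reach almost the whole graph by short paths that rarely touch each other. The new step is to rule out all such vertices \emph{before} $S$ is chosen. We do this by branching on induced subdivided stars with many short legs.

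The branching measure in Lemma~\ref{lem:branch} is that of~\cite{PPR}, and a related container lemma appears in~\cite{NR}. A reduction from $s\Sttt$ to $\Sttt$, with a larger overhead, is due to~\cite{GL}. The observation on long paths, and the idea of separating components from $N[S]$, are used in~\cite{CR} for graphs with no large induced biclique, building on~\cite{HS}.

We may assume $t\geq2$, since increasing $t$ only enlarges the class. Fix the constants
\[
m=8t+5,\qquad c=mt+1,\qquad \delta=\frac1{2c},\qquad \gamma=\frac{\delta}{2m},\qquad \eps=\frac1{s^2c^4}.
\]

\subsection{Branching}

Let $G$ have $n\geq2$ vertices. A \emph{token} is a nonempty set of at most $c$ vertices. A \emph{bucket} is a possibly empty family of tokens, and a \emph{system} is a nonempty list of at most $n^c$ buckets.

Given a system and $X\subseteq V(G)$, a \emph{random token in $X$} is drawn as follows. Choose a bucket uniformly, and then choose uniformly one of its tokens contained in $X$. If there is none, the result is $\emptyset$. A vertex $v\in X$ is \emph{heavy} in $X$ if $N[v]$ meets a random token in $X$ with probability at least $\eps$. The set $X$ is \emph{quiet} for the system if it has no heavy vertex.

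\begin{observation}\label{obs:touch}
If $X$ is quiet, then two independent random tokens in $X$ touch with probability at most $c\eps$.
\end{observation}

Indeed, condition on the first token and take a union bound over its vertices.

\begin{lemma}\label{lem:branch}
Given $X_0\subseteq V(G)$ and a constant number of systems, in time $n^{\Oh(\log n)}$ one can compute a family of pairs $(J,X)$ of subsets of $X_0$ with the following properties. In each pair, $J$ is independent and does not touch $X$, and $X$ is quiet for all the systems. Every independent subset of $X_0$ is contained in $J\cup X$ for some pair.
\end{lemma}

\begin{proof}
Start from $(\emptyset,X_0)$. If some $v$ is heavy in $X$ for one of the systems, replace $(J,X)$ by the two pairs $(J,X-v)$ and $(J\cup\{v\},X-N[v])$. The pairs that remain at the end clearly have the stated properties.

For a system, consider the average over its buckets of $\ln(1+b)$, where $b$ is the number of tokens of the bucket contained in $X$. Let $\Phi(X)$ be the sum of these averages over all systems. Then $0\leq\Phi(X)=\Oh(\log n)$, and $\Phi$ never increases when $X$ shrinks. If a bucket with $b\geq1$ tokens loses a fraction $p$ of them, its term drops by
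\[
\ln\frac{1+b}{1+(1-p)b}\geq\frac{pb}{1+b}\geq\frac p2 .
\]
As $v$ is heavy, this gives $\Phi(X-N[v])\leq\Phi(X)-\eps/2$. So a root-to-leaf path of the branching tree has at most $n$ steps, of which $\Oh(\log n)$ take the second branch. The tree thus has $n^{\Oh(\log n)}$ nodes, and each takes polynomial time.
\end{proof}

\subsection{Spiders}

A \emph{leg at $x$} is a set $\{p_1,\dots,p_j\}$ with $1\leq j\leq t$ such that $xp_1\dots p_j$ is an induced path. It \emph{ends} at $p_j$, and it is \emph{long} if $j=t$. Three pairwise non-touching long legs at $x$ form, together with $x$, an induced $\Sttt$.

A \emph{spider} for a tuple $(u_1,\dots,u_m)\in V(G)^m$ is a set $\{z\}\cup R_1\cup\dots\cup R_m$, where $R_1,\dots,R_m$ are pairwise non-touching legs at $z$ and $R_i$ ends at $u_i$. A spider is connected and has at most $c$ vertices. The \emph{spider system} has one bucket for each of the $n^m$ tuples, consisting of all spiders for that tuple.

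\begin{lemma}\label{lem:spiders}
Suppose $G[X]$ is $\Sttt$-free and $X$ is quiet for the spider system. Then more than $\delta n^m$ tuples have no spider contained in $X$.
\end{lemma}

\begin{proof}
Suppose not. We will find a spider with a chain of $t$ further spiders attached at the end of each leg.

Draw a tuple $\tau_0=(u_1,\dots,u_m)$ uniformly at random. For $1\leq i\leq m$ and $1\leq j\leq t$, draw a tuple $\tau_{i,j}$ as follows. Its first entry is $u_i$ if $j=1$, and is the last entry of $\tau_{i,j-1}$ otherwise. Its other entries are new independent uniform vertices. This gives $c$ tuples, each uniformly distributed. Call two of them \emph{consecutive} if they are $\tau_0,\tau_{i,1}$ or $\tau_{i,j},\tau_{i,j+1}$. Two tuples that are not consecutive are independent.

For each tuple, independently choose a uniformly random spider for it contained in $X$, or $\emptyset$ if there is none. Denote the results by $\sigma_0$ and $\sigma_{i,j}$. Some result is empty with probability at most $c\delta=1/2$. By Observation~\ref{obs:touch}, the results for some two non-consecutive tuples touch with probability at most $\binom c2c\eps<1/2$. Fix an outcome in which neither event occurs.

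Write $\sigma_0=\{z\}\cup R_1\cup\dots\cup R_m$, and let $C_i=\sigma_{i,1}\cup\dots\cup\sigma_{i,t}$. The sets $C_i$ are connected and pairwise non-touching, and $u_i\in R_i\cap C_i$. Choose $f_i\in\sigma_{i,t}$. In the sequence $\sigma_0,\sigma_{i,1},\dots,\sigma_{i,t}$ only consecutive sets touch. Hence every path in $G[\sigma_0\cup C_i]$ from $\sigma_0$ to $f_i$ has at least $t$ edges. This has the following consequence.

\begin{quote}
$(*)$ Let $y\in\sigma_0$. There are no three indices $i$ with pairwise non-touching connected sets $D_i\subseteq(\sigma_0\cup C_i)-y$, each containing $f_i$ and a neighbor of $y$.
\end{quote}
Indeed, a shortest path from $y$ to $f_i$ in $G[D_i\cup\{y\}]$ begins with a long leg at $y$. Three such legs would give an induced $\Sttt$ in $G[X]$.

A vertex that touches several of the sets $C_i$ belongs to none of them. So $(*)$, with $D_i=C_i$, shows that each vertex of $\sigma_0$ touches at most two of these sets. Discard the at most two indices $i$ for which $C_i$ touches $z$. At least $8t+3$ indices remain.

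Say that two distinct remaining indices $i,j$ \emph{conflict} if $R_i$ touches $C_j$ or $R_j$ touches $C_i$. Each $R_i$ touches at most $2t$ sets $C_j$, so any $a$ indices span at most $2ta$ conflicts. The conflict graph is thus $4t$-degenerate, and hence $(4t+1)$-colorable. Since $8t+3>2(4t+1)$, some three indices are pairwise free of conflicts. For these, the sets $D_i=R_i\cup C_i$ contradict $(*)$ with $y=z$.
\end{proof}

With each vertex $x$ we associate two systems. The system $\mathcal L_x$ has a single bucket, consisting of all long legs at $x$. The system $\mathcal E_x$ has one bucket for each $u\in V(G)$, consisting of the legs at $x$ that end at $u$.

\begin{lemma}\label{lem:detach}
Suppose $G[X]$ is $\Sttt$-free and $X$ is quiet for the spider system. Let $x\in X$, and let $X'\subseteq X$ be quiet for $\mathcal L_x$ and $\mathcal E_x$. Then every component $D$ of $G[X']$ that touches $x$ satisfies $|D-x|<(1-\gamma)n$.
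\end{lemma}

Note that $x$ need not belong to $X'$.

\begin{proof}
First, $X'$ contains no long leg at $x$. Otherwise, draw three independent random tokens of $\mathcal L_x$ in $X'$. They are nonempty, and with probability at least $1-3c\eps>0$ no two of them touch. Together with $x$ they then induce $\Sttt$ in $G[X]$.

Let $u\in D-x$. A shortest path from $x$ to $u$ in $G[D\cup\{x\}]$ has fewer than $t$ edges, as otherwise it would begin with a long leg. So $X'$ contains a leg at $x$ that ends at $u$.

Suppose $|D-x|\geq(1-\gamma)n$. Draw $m$ independent random tokens of $\mathcal E_x$ in $X'$, and let $u_1,\dots,u_m$ be the indices of the chosen buckets. Some token is empty with probability at most $m\gamma=\delta/2$. Some two tokens touch with probability at most $\binom m2c\eps\leq\delta/2$, since $m\leq c/2$. So with probability at least $1-\delta$, the tokens together with $x$ form a spider for $(u_1,\dots,u_m)$ contained in $X$. This tuple is uniformly distributed, which contradicts Lemma~\ref{lem:spiders}.
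\end{proof}

\subsection{Proof of Theorem~\ref{thm:containers}}

The two lemmas above combine into one round of the algorithm.

\begin{lemma}\label{lem:round}
Given an $s\Sttt$-free graph $G$ on $n\geq2/\gamma$ vertices, in time $n^{\Oh(\log n)}$ one can compute a family of sets $Y$ such that every independent set is contained in one of them, and the following holds. If $G[Y]$ has a component with more than $(1-\gamma/2)n$ vertices, then we also obtain an extended strip decomposition of this component, with at most $2n$ host vertices and with particles of size at most $n/2$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:branch} three times in succession. All systems are defined in $G$.

\emph{Step 1.} Apply it to $V(G)$ and the system with a single bucket, consisting of all induced copies of $\Sttt$. For each resulting pair $(J_1,X_1)$, the graph $G[X_1]$ is $\Sttt$-free. Otherwise, $s$ independent random tokens in $X_1$ would induce $s\Sttt$ with probability at least $1-\binom s2c\eps>0$.

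\emph{Step 2.} For each $(J_1,X_1)$, apply it to $X_1$ and the spider system. For each resulting pair $(J_2,X_2)$, run Theorem~\ref{thm:upper} on $G[X_2]$ with unit weights. We get a set $S\subseteq X_2$ with $|S|\leq3t+4$, and a rigid extended strip decomposition of $G[X_2-N[S]]$ with particles of size at most $n/2$.

\emph{Step 3.} For each $(J_2,X_2)$, apply it to $X_2$ and the systems $\mathcal L_x,\mathcal E_x$ for all $x\in S$. For each resulting pair $(J_3,X_3)$, output $Y=J_1\cup J_2\cup J_3\cup X_3$.

The running time is $n^{\Oh(\log n)}$. Given an independent set $I$, we can successively choose pairs with $I\subseteq J_1\cup X_1$, $I\cap X_1\subseteq J_2\cup X_2$, and $I\cap X_2\subseteq J_3\cup X_3$. Then $I\subseteq Y$.

Let $D$ be a component of $G[Y]$ with $|D|>(1-\gamma/2)n\geq(1-\gamma)n+1$. The vertices of $J_1\cup J_2\cup J_3$ are isolated in $G[Y]$, so $D$ is a component of $G[X_3]$. By Lemma~\ref{lem:detach}, with $X=X_2$ and $X'=X_3$, it touches no vertex of $S$. Hence $D\subseteq X_2-N[S]$, and we restrict the decomposition from Step 2 to $D$.
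\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:containers}]
If $n<4/\gamma$, output all independent sets with their trivial decompositions. Otherwise, start with the family $\{V(G)\}$. Suppose that for some member $Y$, the graph $G[Y]$ has a component $D$ with $|D|>n/2$ for which no decomposition has been found. Apply Lemma~\ref{lem:round} to $G[D]$, and replace $Y$ by the sets $(Y-D)\cup Y'$, where $Y'$ ranges over the output. Every independent set is still contained in a member of the family.

In each new set, a component with more than $n/2$ vertices lies inside $D$. It either comes with a decomposition or has at most $(1-\gamma/2)|D|$ vertices. So the replacements are nested to depth $\Oh(1/\gamma)$, and the total time is $n^{\Oh(\log n)}$.

At the end, each $G[Y]$ has at most one component with more than $n/2$ vertices. If there is one, it has a decomposition with at most $2n$ host vertices and particles of size at most $n/2$. We add one isolated host vertex for each other component.
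\end{proof}

\subsection{Proof of Theorem~\ref{thm:mwis}}

Solutions for the particles are combined by a reduction to maximum weight matching.

\begin{lemma}[Chudnovsky et al.~\cite{CPPT}, see also~{\cite[Section 4]{MMNOPRS}}]\label{lem:matching}
Suppose we are given a vertex-weighted graph $G$, an extended strip decomposition $(H,\eta)$ of $G$, and a maximum-weight independent set of each particle. Then a maximum-weight independent set of $G$ can be computed in time polynomial in $|V(G)|+|V(H)|$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mwis}]
The case $n\leq1$ is trivial. Otherwise, compute the family $\mathcal Y$ from Theorem~\ref{thm:containers}. For each $Y\in\mathcal Y$, solve the problem recursively on each of the $\Oh(n^3)$ particles, and use Lemma~\ref{lem:matching} to solve it on $G[Y]$. Return the best solution found. It is optimal, since some $Y$ contains an optimal solution.

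The running time satisfies $T(n)\leq n^{\Oh(\log n)}\bigl(1+T(\lfloor n/2\rfloor)\bigr)$, which gives $T(n)=n^{\Oh(\log^2n)}$.
\end{proof}

\section{Conclusion}\label{sec:conc}

Theorems~\ref{thm:upper} and~\ref{thm:lower} fix the leading constant in the analog of the Gy\'arf\'as' path argument, but they leave the second-order term open.

\begin{question}
Are there $\Sttt$-free graphs that require the deletion of $3t-\Oh(1)$ neighborhoods?
\end{question}

The polynomial-time conjecture for MWIS also remains open. One logarithm in the exponent of Theorem~\ref{thm:mwis} comes from halving the particles, and the other from Lemma~\ref{lem:branch}. Both have counterparts in the algorithm of~\cite{PPR}, so $P_t$-free graphs are the natural place to try to remove them. A positive answer to the next question would remove the second one.

\begin{question}
Does Theorem~\ref{thm:containers} hold with a family of polynomial size that can be computed in polynomial time?
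\end{question}

\begin{thebibliography}{99}

\bibitem{Alekseev} V.~E. Alekseev. The effect of local constraints on the complexity of determination of the graph independence number. \emph{Combinatorial-Algebraic Methods in Applied Mathematics}, pages 3--13, 1982.

\bibitem{Bacso} G.~Bacs\'o, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, Zs.~Tuza, and E.~J. van Leeuwen. Subexponential-time algorithms for Maximum Independent Set in $P_t$-free and broom-free graphs. \emph{Algorithmica}, 81, 2019.

\bibitem{BMNP} R.~Bourneuf, J.~Masa\v{r}\'ikov\'a, W.~Nadara, and M.~Pilipczuk. Graphs with no long claws: An improved bound for the analog of the Gy\'arf\'as' path argument. MFCS 2025. arXiv:2501.13907.

\bibitem{CCLMS} M.~Chudnovsky, J.~Codsi, D.~Lokshtanov, M.~Milani\v{c}, and V.~Sivashankar. Tree independence number V. Walls and claws. arXiv:2501.14658, 2025.

\bibitem{CPPT} M.~Chudnovsky, Ma.~Pilipczuk, Mi.~Pilipczuk, and S.~Thomass\'e. Quasi-polynomial time approximation schemes for the Maximum Weight Independent Set problem in $H$-free graphs. \emph{SIAM J. Comput.}, 53, 2024. arXiv:1907.04585.

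\bibitem{CR} M.~Chudnovsky and P.~Rz\k{a}\.zewski. Max Weight Independent Set in graphs with no long claws nor large induced bicliques. arXiv:2611.00411, 2026.

\bibitem{CS} M.~Chudnovsky and P.~Seymour. The three-in-a-tree problem. \emph{Combinatorica}, 30, 2010.

\bibitem{GL} P.~Gartland and D.~Lokshtanov. Independent Set on $P_k$-free graphs in quasi-polynomial time. FOCS 2020.

\bibitem{GLMPPR} P.~Gartland, D.~Lokshtanov, T.~Masa\v{r}\'ik, Ma.~Pilipczuk, Mi.~Pilipczuk, and P.~Rz\k{a}\.zewski. Maximum Weight Independent Set in graphs with no long claws in quasi-polynomial time. STOC 2024. arXiv:2305.15738.

\bibitem{Gyarfas} A.~Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastosowania Matematyki}, 19, 1987.

\bibitem{HS} S.~Hajebi and S.~Spirkl. Tree-alpha and excluding finitely many graphs. arXiv:2605.01223, 2026.

\bibitem{MMNOPRS} K.~Majewski, T.~Masa\v{r}\'ik, J.~Novotn\'a, K.~Okrasa, M.~Pilipczuk, P.~Rz\k{a}\.zewski, and M.~Soko{\l}owski. Max Weight Independent Set in graphs with no long claws: An analog of the Gy\'arf\'as' path argument. ICALP 2022. arXiv:2203.04836.

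\bibitem{NR} A.~Nikabadi and P.~Rz\k{a}\.zewski. Induced packing treewidth. arXiv:2607.07595, 2026.

\bibitem{PPR} Ma.~Pilipczuk, Mi.~Pilipczuk, and P.~Rz\k{a}\.zewski. Quasi-polynomial-time algorithm for Independent Set in $P_t$-free graphs via shrinking the space of induced paths. SOSA 2021.

\end{thebibliography}

\end{document}
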